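\documentclass[onecolumn,letter]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rem}{Remark}

\def\sM{\mathsf{M}}
\def\cA{{\cal A}}
\def\cE{{\cal E}}
\def\rE{{\rm E}}
\def\mix{{\rm mix}}
\def\opt{{\rm opt}}
\def\ind{{\rm ind}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\newcommand{\bX}{{\bf X}}
\newcommand{\one}{{\bf 1}}

\begin{document}
\title{Exponential security of privacy amplification under $L_1$ distinguishability:
source-independent vs.\ source-dependent hash functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Universal$_2$ and $\varepsilon$-almost dual universal$_2$ hash functions
make the $L_1$ distinguishability criterion decrease with a well-known exponent $e_d$.
The tightness of $e_d$ has been established only for particular random ensembles.
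This paper asks whether any hash function can do better.
Let $\delta$ be the gap between the conditional entropy and the key rate.
For every correlated source with full support,
we prove that a hash function which beats $e_d$ by more than $O(\delta^{7/2}\log\frac{1}{\delta})$
is completely insecure for a nearby source whose conditional entropy exceeds the key rate.
This determines the best exponent of source-independent hash functions through the order $\delta^3$,
the first order at which $e_d$ differs from the min entropy converse.
In contrast, a hash function designed for the source beats $e_d$ at every rate,
with a gain of order $\delta^3$.
This holds for almost every source when Eve's alphabet is smaller than Alice's,
and for an open set of sources on arbitrary alphabets.
For these sources, no source-independent hash function is exponentially optimal near the conditional entropy.
\end{abstract}

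\section{Introduction}
\subsection{Tightness of the exponential decreasing rate of $L_1$ distinguishability}
Privacy amplification turns a partially leaked random number $A$ into a key
that is almost uniform and almost independent of the information $E$ held by Eve.
The standard tool is a universal$_2$ hash function \cite{Carter,BBCM,ILL},
and the standard measure of security is the $L_1$ distinguishability criterion \cite{Renner}.
Suppose that $(A,E)$ is given as $n$ independent copies of a source $P$,
and that the key rate $R$ is below the conditional entropy $H(A|E|P)$.
Hayashi \cite{H-tight} showed that the criterion then vanishes at least with the exponent
\begin{align}
e_d(P|R):=\max_{0\le t\le 1/2} t\bigl(H^{\uparrow}_{\frac{1}{1-t}}(A|E|P)-R\bigr).
\label{ed}
\end{align}
In \cite{H-dual}, he obtained the same exponent for the $\varepsilon$-almost dual universal$_2$
hash functions of \cite{Tsuru},
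and showed that it requires the smoothing of R\'{e}nyi entropy of order 2 rather than that of min entropy.
Dupuis \cite{Dupuis} extended (\ref{ed}) to quantum side information.

The exponent $e_d$ is often called optimal, but the known tightness results concern ensembles.
The papers \cite{H-tight,HW} treat hash functions whose values are mutually independent,
above a critical rate.
Recently, Cheng, Gao, Li, and Qiu \cite{CGLQ} proved tightness at all rates for independent random binning,
and Regula and Cheng \cite{RC} proved it for every 4*-universal family, both in the quantum setting.
These proofs need the randomness of the hash function.
Indeed, \cite{CGLQ} also exhibits a pairwise independent ensemble that outperforms random binning.

For arbitrary hash functions, the best converse known to us is the one given by the smooth min entropy,
or equivalently by the information spectrum (see, e.g., \cite{HW}).
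It yields the exponent
\begin{align}
\hat e_d(P|R):=\sup_{s\ge 0}s\bigl(H^{\downarrow}_{1+s}(A|E|P)-R\bigr).
\label{emin}
\end{align}
With $\delta:=H(A|E|P)-R$, both $e_d$ and $\hat e_d$ start as $\delta^2/(2V)$,
where $V$ is the variance of $\log P(A|E)$.
They separate at the next order:
\begin{align}
\hat e_d(P|R)-e_d(P|R)=\frac{V_1}{2V^3}\,\delta^3+O(\delta^4),
\label{gap}
\end{align}
where $V_1$ is the average conditional variance of $\log P(A|E)$ given $E$.
Hence, the coefficient of $\delta^3$ is the first place where the optimality of $e_d$ is in question.
This paper shows that the answer depends on whether the hash function may be designed for the source.

\subsection{Converse for source-independent hash functions}
In applications, one hash function has to serve many sources.
We call a sequence of hash functions of rate $R$ {\it source-independent}
when its criterion goes to zero for every source whose conditional entropy exceeds $R$.
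No speed of convergence, no algebraic structure, and no random seed is required.
The class contains the universal$_2$ and almost dual universal$_2$ hash functions,
as well as every deterministic construction that achieves the conditional entropy for all sources.
Let $e_{\ind}(P|R)$ be the best exponent at $P$ within this class.

Our first main result (Theorem \ref{t-conv}) gives
\begin{align}
e_{\ind}(P|R)=e_d(P|R)+O\Bigl(\delta^{7/2}\log\frac{1}{\delta}\Bigr)
\label{main1}
\end{align}
for every correlated source with full support.
Thus, $e_d$ has the correct third order term for this class, and $\hat e_d$ does not.
The theorem is in fact a trade-off valid for all hash functions.
If a hash function exceeds (\ref{main1}) at $P$,
then its criterion approaches the maximal value $2$ for an explicit source near $P$
whose conditional entropy is larger than $R$.

\subsection{Source-independent hash functions vs.\ source-dependent hash functions}
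Let $e_{\opt}(P|R)$ be the best exponent among all hash functions.
Our second main result (Corollary \ref{c-null} and Theorem \ref{t-weak}) is that
$e_{\opt}(P|R)>e_d(P|R)$ for every rate $0<R<H(A|E|P)$, with a gain of order $\delta^3$, in two situations.
One is almost every source with $|\cA|>|\cE|$, where $\cA$ and $\cE$ are the alphabets of $A$ and $E$.
The other is an open set of weakly correlated sources on any given alphabets.
In the latter case, the gain can be an arbitrarily large fraction of the whole gap (\ref{gap}).
Combining both results, we find for these sources that
\begin{align}
e_{\opt}(P|R)-e_{\ind}(P|R)=\Theta(\delta^3).
\label{main2}
\end{align}

That is, ignorance of the source has a price.
This is not the case in fixed-length source coding,
where a single code attains the optimal exponent for all sources \cite{CK}.
It is not the case in privacy amplification under the modified mutual information criterion either,
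where universal$_2$ hash functions are optimal above a critical rate \cite{H-leaked,LYH}.
Table \ref{table1} lists the bounds.

\begin{table}[htb]
\caption{Bounds on the exponent as $\delta\to 0$.}
\label{table1}
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|l|}
\hline
hash functions & sources & lower bound & upper bound\\ \hline
4*-universal & all & $e_d$ \cite{H-tight} & $e_d$ \cite{RC}\\ \hline
source-independent & correlated, full support & $e_d$ \cite{H-tight,H-dual}
& $e_d+O(\delta^{7/2}\log\frac1\delta)$ (Theorem \ref{t-conv})\\ \hline
arbitrary & almost all with $|\cA|>|\cE|$ & $e_d+c\,\delta^3$ (Corollary \ref{c-null}) & $\hat e_d$\\ \hline
arbitrary & weakly correlated & $e_d+(1-5\eta-o(1))(\hat e_d-e_d)$ (Theorem \ref{t-weak}) & $\hat e_d$\\ \hline
\end{tabular}
\end{center}

\vspace{1ex}
The constant $c>0$ depends on the source.
The constant $\eta>0$ can be made small by weakening the correlation.
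\end{table}

\subsection{Relation with earlier methods and remaining gap}
When Eve has no information, it is known that a function specialized to the source
improves on universal$_2$ hashing \cite{H-tight}.
For the related soft covering problem, He, Pradhan, and Winter \cite{HPW} improved on random coding
for noiseless channels and, at high rates, for noisy channels.
They also gave a converse for all codes.
Our improvements hold with noisy side information and arbitrarily close to the first order limit.
Theorem \ref{t-null} rests on the fact that linearly dependent rows allow a variable
that depends on $A$ but is independent of $E$, which is known from the study of perfect privacy \cite{Calmon,RG}.
Its analogue in soft covering is the freedom to choose the input distribution for a given output \cite{HPW}.

The converse combines two tools from analysis.
One is analytic continuation in a noise parameter,
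an idea that has been used for population recovery \cite{PSW}.
The other is a discrete counterpart of Hamilton's gradient estimate for the heat equation \cite{Hamilton}.
To our knowledge, neither has been applied to privacy amplification.

We do not determine $e_{\opt}$ or $e_{\ind}$ exactly.
The converse is for classical sources with full support, holds near the conditional entropy,
and has the remainder shown in (\ref{main1}).

\subsection{Organization}
Section \ref{s2} fixes the notation and collects the known bounds.
Section \ref{s3} proves two lemmas on removing and adding noise in Eve's information.
Section \ref{s4} uses them to prove the converse.
Section \ref{s5} gives single-shot tools for source-dependent hash functions,
and Section \ref{s6} derives their exponents and (\ref{main2}).
Two routine arguments are placed in the appendices.

\section{Preparation}\label{s2}
\subsection{Conditional R\'{e}nyi entropy and tilted distribution}
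The alphabets are finite with $|\cA|,|\cE|\ge 2$, and logarithms are natural.
A {\it source} is a distribution $P$ on $\cA\times\cE$, with marginals $P_A$ and $P_E$
and conditional distribution $P(a|e)$.
It is {\it positive} when all of its entries are positive,
and {\it correlated} when the mutual information $I(A:E|P)$ is positive.
From now on, $P$ denotes a positive source. Following \cite{H-dual}, we write
\begin{align*}
H^{\downarrow}_{1+s}(A|E|P)&:=-\frac1s\log\sum_{a,e}P(a,e)P(a|e)^s,&
H^{\uparrow}_{1+s}(A|E|P)&:=-\frac{1+s}{s}\log\sum_e\Bigl(\sum_aP(a,e)^{1+s}\Bigr)^{\frac1{1+s}}.
\end{align*}
For $t\in[0,1/2]$, we put $\alpha:=1/(1-t)$ and define
\begin{align*}
S_t(e):=\sum_aP(a,e)^\alpha,\qquad
\phi(t):=\log\sum_eS_t(e)^{1-t},\qquad
Q_t(a,e):=P(a,e)^\alpha S_t(e)^{-t}e^{-\phi(t)}.
\end{align*}
Then $Q_t$ is a positive source, $Q_0=P$, and $Q_t(a|e)=P(a,e)^\alpha/S_t(e)$.
Since $\phi(t)=-tH^{\uparrow}_\alpha(A|E|P)$, we have
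\begin{align*}
e_d(P|R)=\max_{0\le t\le1/2}\bigl(-\phi(t)-tR\bigr).
\end{align*}
We denote a maximizer by $t(R)$.

\begin{lem}\label{l-tilt}
The function $\phi$ is convex, and
\begin{align}
\phi'(t)=-H(A|E|Q_t),\qquad D(Q_t\|P)=-\phi(t)-tH(A|E|Q_t).
\label{tilt}
\end{align}
If $R<H(A|E|P)$, then $t(R)>0$.
If also $t(R)<1/2$, then $H(A|E|Q_{t(R)})=R$ and $e_d(P|R)=D(Q_{t(R)}\|P)$.
\end{lem}

Let $V$ and $W$ be the second and third central moments of $\log P(A|E)$ under $P$,
and let $V_1:=\rE\,{\rm Var}(\log P(A|E)\,|\,E)$.
A correlated source has $V\ge V_1>0$,
because $V_1=0$ forces every $P(\cdot|e)$ to be uniform.

\begin{lem}\label{l-exp}
Assume $V>0$, and let $R=H(A|E|P)-\delta$. As $\delta\to+0$, we have $t(R)=\delta/V+O(\delta^2)$ and
\begin{align}
\hat e_d(P|R)=\frac{\delta^2}{2V}-\frac{W}{6V^3}\delta^3+O(\delta^4),\qquad
e_d(P|R)=\frac{\delta^2}{2V}-\frac{W+3V_1}{6V^3}\delta^3+O(\delta^4).
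\label{expand}
\end{align}
\end{lem}
Both lemmas are proved in Appendix \ref{a1}.

\subsection{Security criterion and classes of hash functions}
A random hash function is a function $f_{\bX}:\cA^n\to\{1,\ldots,\sM\}$
indexed by a public seed $\bX$ that takes finitely many values and is independent of the source.
A deterministic function is a special case.
For a source $Q$, its $L_1$ distinguishability criterion is
\begin{align*}
\Delta_n(Q):=\rE_{\bX}\,d_1'(f_{\bX}(A)|E|Q^n)
=\rE_{\bX}\sum_{m,e}\Bigl|\sum_{a\in f_{\bX}^{-1}(m)}Q^n(a,e)-\frac{Q_E^n(e)}{\sM}\Bigr|\le 2 .
\end{align*}
A sequence of random hash functions has {\it rate} $R$ when $\frac1n\log\sM\to R$.
It is {\it source-independent} when $\Delta_n(Q)\to0$ for every source $Q$ on $\cA\times\cE$ with $H(A|E|Q)>R$.
We define $e_{\opt}(P|R)$ as the supremum of
$\liminf_{n\to\infty}\frac{-1}{n}\log\Delta_n(P)$ over all sequences of rate $R$,
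and $e_{\ind}(P|R)$ as the supremum over the source-independent ones.

\begin{proposition}[\cite{H-tight,H-dual}]\label{p-lhl}
For any source $Q$ and any $t\in(0,1/2]$, a universal$_2$ hash function satisfies
$\Delta_n(Q)\le3\sM^t\exp(-ntH^{\uparrow}_{1/(1-t)}(A|E|Q))$.
For a linear $\varepsilon$-almost dual universal$_2$ hash function, the same bound holds with $2+\sqrt\varepsilon$ in place of $3$.
\end{proposition}

Hence, these hash functions are source-independent as long as $\varepsilon$ is subexponential in $n$.
In the other direction, suppose that the preimage of $m$ contains an element $a$ with $P^n(a|e)\ge2/\sM$.
Then the conditional probability of $m$ given $e$ exceeds $1/\sM$ by at least half of its own value.
Therefore, every hash function satisfies $\Delta_n(P)\ge P^n\{P^n(A|E)\ge2/\sM\}$.
By Cram\'{e}r's theorem, when $V>0$ and $\delta$ is small, we obtain
\begin{align}
e_d(P|R)\le e_{\ind}(P|R)\le e_{\opt}(P|R)\le\hat e_d(P|R).
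\label{known}
\end{align}

The last step only counts elements $a$ whose posterior probability exceeds the share $1/\sM$ of one key value.
The exponent $e_d$ is governed by elements that are exponentially lighter than this share.
Their contribution could in principle be cancelled by the other elements with the same hash value.
Ruling out such a cancellation is the task of the next two sections.

\section{Noise on Eve's information}\label{s3}
For $\kappa\in[0,1]$, let $N_\kappa(e'|e):=(1-\kappa)\one\{e'=e\}+\kappa P_E(e')$.
We use the same symbol for the operator $(N_\kappa h)(e):=\sum_{e'}N_\kappa^n(e'|e)h(e')$ on functions on $\cE^n$.
The channel $N^n_\kappa$ is reversible with respect to $P_E^n$.
For a complex number $z$, define
\begin{align*}
P_z:=P+(z-1)G,\qquad G:=P-P_A\times P_E .
\end{align*}
Every $P_z$ has the marginals $P_A$ and $P_E$.
Passing $E$ through $N_\kappa$ turns $P_z$ into $P_{(1-\kappa)z}$.
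For real $z$ slightly larger than $1$, $P_z$ is a positive source in which Eve is better informed than in $P$.

Fix a random hash function. We write $j=(x,m)$ for the pair of a seed and a hash value,
and $J:=(\bX,f_{\bX}(A))$.
Let $\mu:=P_{\bX}\times P_{\mix}\times P_E^n$ be the ideal distribution of $(J,E)$,
where $P_{\mix}$ is uniform on $\{1,\ldots,\sM\}$. Define
\begin{align*}
g_z(j,e):=\sM\sum_{a\in f_x^{-1}(m)}\frac{P_z^n(a,e)}{P_E^n(e)} .
\end{align*}
When $P_z$ is a source, $g_z$ is the density of $(J,E)$ with respect to $\mu$, and $\Delta_n(P_z)=\rE_\mu|g_z-1|$.
Letting $N_\kappa$ act on the variable $e$, we have $N_\kappa g_z=g_{(1-\kappa)z}$.

\subsection{Removing noise}
The first lemma shows that security for $P$ implies almost the same security
against a slightly better informed Eve.
Put $C_0:=\sum_{a,e}G(a,e)^2/P(a,e)$.

\begin{lem}\label{l-back}
Let $\delta\in(0,1]$ satisfy $\delta|G|\le P/2$ entrywise, and let $0<\kappa\le\delta/4$ and $D\ge0$.
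If a random hash function satisfies $\Delta_n(P)\le e^{-nD}$, then
\begin{align*}
\Delta_n(P_{1/(1-\kappa)})\le2\exp\Bigl(-nD+2n(D+C_0\delta^2)\sqrt{\kappa/\delta}\Bigr).
\end{align*}
\end{lem}

\begin{IEEEproof}
The map $z\mapsto g_z-1$ is a polynomial with values in $L^1(\mu)$.
Hence, $F(z):=\log\rE_\mu|g_z-1|$ is subharmonic.
For $z\in[0,1]$, we have $g_z-1=N_{1-z}(g_1-1)$, so that $F(z)\le-nD$.
For $|z-1|\le\delta$, we have ${\rm Re}\,P_z\ge P/2$, and therefore
\begin{align*}
|P_z|\le{\rm Re}\,P_z+\frac{({\rm Im}\,z)^2G^2}{2\,{\rm Re}\,P_z}\le{\rm Re}\,P_z+\delta^2\frac{G^2}{P}
\end{align*}
entrywise.
Thus $\rE_\mu|g_z|\le(\sum_{a,e}|P_z(a,e)|)^n\le e^{nC_0\delta^2}$, and $F(z)\le\log2+nC_0\delta^2$.

Now consider $F(1+\delta w^2)$ on the half disk $\{|w|<1,\ {\rm Re}\,w>0\}$.
The first bound holds on the diameter, and the second holds on the arc.
The harmonic measure of the arc is $h(w)=\frac2\pi\arg\frac{1+iw}{1-iw}$,
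which equals $\frac4\pi\arctan w$ for real $w$.
The two constant theorem \cite[Theorem 4.3.7]{Ransford} yields
\begin{align*}
F(1+\delta w^2)\le-nD+h(w)\bigl(nD+nC_0\delta^2+\log2\bigr).
\end{align*}
We choose $w>0$ with $\delta w^2=\kappa/(1-\kappa)$.
Then $1+\delta w^2=1/(1-\kappa)$ and $h(w)\le\min\{1,2\sqrt{\kappa/\delta}\}$.
\end{IEEEproof}

\subsection{Adding noise}
The second lemma shows that the logarithm of a smoothed function of limited range
hardly decreases under additional noise.
Put $p_0:=\min_eP_E(e)$ and
\begin{align*}
\omega(\kappa,L):=2\kappa+4\sqrt{\frac L\kappa}+\frac{4L}{\kappa}\log\frac1{\kappa p_0}.
\end{align*}

\begin{lem}\label{l-smooth}
Let $\kappa,\sigma\in(0,1/2]$. Let $u:\cE^n\to(0,\infty)$ satisfy $\max u\le e^{nL}\min u$, and put $\psi:=N_\kappa u$.
For any $e\in\cE^n$ and $\eta>0$, a random variable $\bar E$ subject to $N_\sigma^n(\cdot|e)$ satisfies
\begin{align*}
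\Pr\bigl\{\log\psi(\bar E)<\log\psi(e)-n(2\sigma\omega(\kappa,L)+\eta)\bigr\}
\le\exp\Bigl(-\frac{2n\eta^2}{(\log\kappa p_0)^2}\Bigr).
\end{align*}
\end{lem}

\begin{IEEEproof}
Let $e^{i\to y}$ be the sequence $e$ with its $i$-th letter replaced by $y$.
We first show that every $e$ satisfies
\begin{align}
\frac1n\sum_{i,y}P_E(y)\log\frac{\psi(e)}{\psi(e^{i\to y})}\le\omega(\kappa,L).
\label{hamilton}
\end{align}
Let $\xi_1,\ldots,\xi_n$ be independent, each with the distribution $\nu_0$ on $\cE\cup\{*\}$
given by $\nu_0(*)=1-\kappa$ and $\nu_0(y)=\kappa P_E(y)$.
Put $Y_i:=e_i$ if $\xi_i=*$, and $Y_i:=\xi_i$ otherwise. Then $\psi(e)=\rE\,u(Y)$.
The distribution $\nu(\xi):=\nu_0^n(\xi)u(Y)/\psi(e)$ satisfies $D(\nu\|\nu_0^n)\le nL$.
Its $i$-th marginal $\nu_i$ has the density $r_i(y):=\rE[u(Y)|\xi_i=y]/\psi(e)$ with respect to $\nu_0$.
Put $b_i(y):=|1-\sqrt{r_i(y)}|$.
Using the superadditivity of relative entropy with respect to a product distribution,
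and the inequality $r\log r-r+1\ge(1-\sqrt r)^2$, we obtain
\begin{align}
\kappa\sum_{i,y}P_E(y)b_i(y)^2\le\sum_iD(\nu_i\|\nu_0)\le nL.
\label{budget}
\end{align}

The channel $N_\kappa$ keeps the letter $y$ with probability at least $1-\kappa$.
Also, $N_\kappa(\cdot|y)\ge\kappa p_0N_\kappa(\cdot|e_i)$. These two facts give
\begin{align}
\psi(e^{i\to y})\ge(1-\kappa)r_i(y)\psi(e),\qquad\psi(e^{i\to y})\ge\kappa p_0\,\psi(e).
\label{two}
\end{align}
If $r_i(y)\ge1/4$, then $-\log r_i(y)\le4b_i(y)$, and the first bound gives
$\log\frac{\psi(e)}{\psi(e^{i\to y})}\le2\kappa+4b_i(y)$.
If $r_i(y)<1/4$, then $b_i(y)>1/2$, and the second bound gives
$\log\frac{\psi(e)}{\psi(e^{i\to y})}\le4b_i(y)^2\log\frac1{\kappa p_0}$.
Averaging these bounds and applying (\ref{budget}) with the Schwarz inequality, we obtain (\ref{hamilton}).

The operator $({\cal L}h)(e):=\sum_{i,y}P_E(y)(h(e^{i\to y})-h(e))$ generates the Markov semigroup
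$e^{\tau{\cal L}}=N_{1-e^{-\tau}}$.
Inequality (\ref{hamilton}) states that ${\cal L}\log\psi\ge-n\omega(\kappa,L)$ everywhere.
Integrating up to $\tau=-\log(1-\sigma)\le2\sigma$, we have
$\rE\log\psi(\bar E)\ge\log\psi(e)-2n\sigma\omega(\kappa,L)$.
The letters of $\bar E$ are independent, and by (\ref{two}), changing one letter changes $\log\psi$
by at most $\log\frac1{\kappa p_0}$.
McDiarmid's inequality \cite{McD} completes the proof.
\end{IEEEproof}

\section{Source-independent hash functions: Asymptotic converse}\label{s4}
\begin{thm}\label{t-conv}
Let $P$ be a positive correlated source. There are constants $C,\delta_0>0$ with the following property.
For every $\delta\in(0,\delta_0]$ and $R:=H(A|E|P)-\delta$,
there is a positive source $\bar Q$ with $H(A|E|\bar Q)>R$ and $\|\bar Q-P\|_1\le C\delta$
such that any sequence of random hash functions of rate $R$ with
\begin{align}
\limsup_{n\to\infty}\frac{-1}{n}\log\Delta_n(P)>e_d(P|R)+C\delta^{7/2}\log\frac1\delta
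\label{beat}
\end{align}
satisfies $\limsup_{n\to\infty}\Delta_n(\bar Q)=2$. In particular, as $\delta\to+0$,
\begin{align}
e_{\ind}(P|R)=\frac{\delta^2}{2V}-\frac{W+3V_1}{6V^3}\delta^3+O\Bigl(\delta^{7/2}\log\frac1\delta\Bigr).
\label{eind}
\end{align}
\end{thm}

The idea is as follows.
After a little noise is removed, the light elements that govern $e_d$ become heavier than the share $1/\sM$.
If their contribution is cancelled for $P$, it must be cancelled by the smoothed deficit of the better informed Eve.
This deficit is small on average by Lemma \ref{l-back}, and its smoothed version is stable by Lemma \ref{l-smooth}.
So it provides a test that still detects the key when the conditional entropy is raised above $R$.

\begin{IEEEproof}
Throughout the proof, $\delta$ is sufficiently small, and implied constants depend only on $P$.
We write $I:=I(A:E|P)$.

{\it Step 1 (Parameters).}
By Lemma \ref{l-exp}, there is $C_1$ such that $e_d(P|R')\le C_1\delta^2$ whenever $R-\delta\le R'\le R$. Put
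\begin{align*}
\ell:=\log\frac1\delta,\qquad\kappa:=\delta^2\ell^2,\qquad
\beta:=8(C_0+C_1)\delta^{5/2}\ell,\qquad\sigma:=\frac{4\beta}{I}.
\end{align*}
Then $\beta\le\delta$. Let $t:=t(R-\beta)=O(\delta)$ and $Q:=Q_t$, so that $\|Q-P\|_1=O(\delta)$.
Let $D:=D(Q\|P)$ and $D_E:=D(Q_E\|P_E)$. By Lemma \ref{l-tilt},
\begin{align*}
H(A|E|Q)=R-\beta,\qquad D=e_d(P|R-\beta)\le C_1\delta^2 .
\end{align*}
Also, $D=-\phi(t)-tR+t\beta\le e_d(P|R)+t\beta$, where $t\beta=O(\delta^{7/2}\ell)$.
Hence, for a suitable $C$, the assumption (\ref{beat}) gives $\eta\in(0,\beta/10)$ such that
\begin{align}
\Delta_n(P)\le e^{-n(D+2\eta)}
\label{assume}
\end{align}
for infinitely many $n$. All limits below are taken along these $n$.

We define $\bar Q:=(1-\sigma)Q+\sigma Q_A\times P_E$, which is obtained from $Q$ by passing $E$ through $N_\sigma$.
Mutual information is convex in the channel, and $I(A:E|Q)\ge I/2$. Therefore,
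\begin{align*}
H(A|E|\bar Q)\ge H(A|E|Q)+\sigma I(A:E|Q)\ge R+\beta .
\end{align*}
Moreover, $\|\bar Q-P\|_1=O(\delta)$, and $D(\bar Q_E\|P_E)\le D_E$ by the information processing inequality.

{\it Step 2 (The light elements become heavy).}
Let $P':=P_{1/(1-\kappa)}$, $g:=g_1$, and $g':=g_{1/(1-\kappa)}$.
We consider two distributions on $\cA\times\cE\times\cE$:
\begin{align*}
\tilde P(a,e',e):=P'(a,e')N_\kappa(e|e'),\qquad
\tilde Q(a,e',e):=Q(a,e)\tilde P(e'|a,e).
\end{align*}
Their marginals on $(a,e)$ are $P$ and $Q$, and $\tilde Q/\tilde P=Q/P$.
Let $\bP$ and $\bQ$ be the distributions of $(\bX,A,E',E)$ given by $P_{\bX}\times\tilde P^n$ and $P_{\bX}\times\tilde Q^n$.
We claim that
\begin{align}
\bQ\{g'(J,E')\ge2\}\to1.
\label{heavy}
\end{align}

Put $\gamma(a,e):=\sum_{e'}\tilde P(e'|a,e)\log P'(a|e')-\log P(a|e)$.
Since $P$ is positive, $P'=P+O(\kappa)$, and $\tilde P(e'\neq e|a,e)=O(\kappa)$, we have $\gamma=O(\kappa)$.
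Since $P=(1-\kappa)P'+\kappa P_A\times P_E$, convexity gives $I\le(1-\kappa)I(A:E|P')$. Hence,
\begin{align*}
\rE_P\,\gamma=I(A:E|P')-I\ge\kappa I,\qquad\rE_Q\,\gamma\ge\kappa I-O(\delta\kappa)\ge\frac{\kappa I}2 .
\end{align*}
Further, $\rE_Q\log P(A|E)=-H(A|E|Q)-(D-D_E)\ge-R-D$.
By the law of large numbers, under $\bQ$, the random variable $\frac1n\log(\sM P'^n(A|E'))$ converges in probability to
\begin{align*}
R+\rE_Q\log P(A|E)+\rE_Q\,\gamma\ge\frac{\kappa I}{2}-D .
\end{align*}
This is positive because $\kappa/\delta^2=\ell^2$ is large.
As $g'(J,E')\ge\sM P'^n(A|E')$, we obtain (\ref{heavy}).

{\it Step 3 (The smoothed deficit is large under $\bQ$).}
Define the deficit $u:=\max\{1-g',0\}$ and the heavy part $w:=g'\one\{g'\ge2\}$.
Then $g'-1\ge w/2-u$. Applying $N_\kappa$ and using $N_\kappa g'=g$, we obtain
\begin{align}
N_\kappa w\le2|g-1|+2N_\kappa u .
\label{cancel}
\end{align}
With $\theta:=e^{n(\beta+D_E-D-3\eta)}$, we claim that
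\begin{align}
\bQ\{N_\kappa u(J,E)\ge\theta\}\to1.
\label{large}
\end{align}

Let $g_Q$ be the density of $(J,E)$ under $\bQ$ with respect to $\mu$,
and let ${\cal T}:=\{g_Q\ge e^{n(\beta+D_E-\eta)}\}$.
Markov's inequality gives $\mu({\cal T})\le e^{-n(\beta+D_E-\eta)}$.
We have $g_Q(J,E)\ge\sM Q^n(A,E)/P_E^n(E)$, and under $\bQ$,
$\frac1n$ times the logarithm of the right hand side converges in probability to $R-H(A|E|Q)+D_E=\beta+D_E$.
Thus $\bQ\{(J,E)\in{\cal T}\}\to1$.

Let ${\cal G}:={\cal T}\cap\{N_\kappa u<\theta\}$.
Under $\bP$, the pair $(J,E')$ has the density $g'$, and $E$ is the output of $N_\kappa^n$ with input $E'$.
Using reversibility, (\ref{cancel}), and (\ref{assume}), we have
\begin{align*}
\bP\{g'(J,E')\ge2,\ (J,E)\in{\cal G}\}=\rE_\mu[\one_{\cal G}\,N_\kappa w]
\le2\Delta_n(P)+2\theta\mu({\cal T})\le4e^{-n(D+2\eta)} .
\end{align*}
The ratio $d\bQ/d\bP=Q^n(A,E)/P^n(A,E)$ is at most $e^{n(D+\eta)}$ with $\bQ$-probability tending to $1$.
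Together with (\ref{heavy}), this gives $\bQ\{(J,E)\in{\cal G}\}\le4e^{-n\eta}+o(1)$, which proves (\ref{large}).

{\it Step 4 (A test for $\bar Q$).}
Let $\psi:=N_\kappa(u+e^{-nD})$.
Our choice of $\beta$ ensures $2(D+C_0\delta^2)\sqrt{\kappa/\delta}\le\beta/4$.
Since $\rE_\mu u=\Delta_n(P')/2$, Lemma \ref{l-back} gives
\begin{align}
\rE_\mu\psi\le2e^{-n(D-\beta/4)} .
\label{mean}
\end{align}
Since $0\le u\le1$, for large $n$ and each fixed $j$,
Lemma \ref{l-smooth} applies to $u(j,\cdot)+e^{-nD}$ with $L=2C_1\delta^2$.
Here $\omega(\kappa,L)=O(1/\ell)$, so that $2\sigma\omega(\kappa,L)\le\beta/4$.
We define
\begin{align*}
\Omega:=\bigl\{(j,e)\,\big|\,\psi(j,e)\ge\theta e^{-n(\beta/4+\eta)}\bigr\}.
\end{align*}

Under $\bQ$, pass $E$ through $N_\sigma^n$ and call the output $\bar E$.
Then $(A,\bar E)$ is subject to $\bar Q^n$ and is independent of $\bX$.
By (\ref{large}) and Lemma \ref{l-smooth}, the probability of $(J,\bar E)\in\Omega$ tends to $1$.

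On the other hand, (\ref{mean}) and Markov's inequality give $\mu(\Omega)\le2e^{-n(\beta/2+D_E-4\eta)}$.
The ideal distribution for the source $\bar Q$ is $\bar\mu:=P_{\bX}\times P_{\mix}\times\bar Q_E^n$.
Since $D(\bar Q_E\|P_E)\le D_E$, the ratio $d\bar\mu/d\mu$ is at most $e^{n(D_E+\eta)}$ with $\bar\mu$-probability tending to $1$.
Therefore,
\begin{align*}
\bar\mu(\Omega)\le2e^{-n(\beta/2-5\eta)}+o(1)\to0 .
\end{align*}
Hence, $\Delta_n(\bar Q)\to2$.

A source-independent sequence satisfies $\Delta_n(\bar Q)\to0$, so it cannot satisfy (\ref{beat}).
Combining this with (\ref{known}) and (\ref{expand}), we obtain (\ref{eind}).
\end{IEEEproof}

\begin{rem}
The proof uses source independence for the single source $\bar Q$.
When $A$ is a uniform bit and $E$ is its output through a binary symmetric channel, $\bar Q$ is of the same form.
So, in this case, the upper bound in (\ref{eind}) applies to every sequence of rate $R$
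that is secure for all binary symmetric sources with conditional entropy above $R$.
\end{rem}

\section{Source-dependent hash functions: Single-shot case}\label{s5}
Random binning sends each $a$ to every hash value with equal probability.
When the source is known, these probabilities may depend on $a$, provided that Eve does not notice.

\begin{lem}\label{l-round}
Let $\pi(m|a)$ be a channel from $\cA^n$ to $\{1,\ldots,\sM\}$, and let $t\in[0,1/2]$ and $\alpha=1/(1-t)$.
There is a deterministic hash function such that
\begin{align}
\Delta_n(P)\le\sum_{m,e}\Bigl|\sum_a\pi(m|a)P^n(a,e)-\frac{P_E^n(e)}{\sM}\Bigr|
+3\sum_{m,e}\Bigl(\sum_a\pi(m|a)P^n(a,e)^\alpha\Bigr)^{1-t}.
\label{round}
\end{align}
\end{lem}

\begin{IEEEproof}
Choose the values $f(a)$ independently according to $\pi(\cdot|a)$.
Fix $(m,e)$, and put $\tau:=(\sum_a\pi(m|a)P^n(a,e)^\alpha)^{1/\alpha}$. We may assume $\tau>0$. Split
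\begin{align*}
\sum_a\bigl(\one\{f(a)=m\}-\pi(m|a)\bigr)P^n(a,e)
\end{align*}
according to whether $P^n(a,e)>\tau$ or not.
The expected absolute value of the first part is at most $2\tau^{1-\alpha}\tau^\alpha=2\tau$.
The second part has mean zero and variance at most $\tau^{2-\alpha}\tau^\alpha=\tau^2$.
Hence, the expected absolute value of the sum is at most $3\tau$.
By the triangle inequality, (\ref{round}) holds on average, and so for some $f$.
\end{IEEEproof}

For uniform $\pi$, the first term of (\ref{round}) vanishes,
and the second is the bound $3\sM^te^{n\phi(t)}$ of Proposition \ref{p-lhl}.
By concavity, a non-uniform $\pi$ can make the second term smaller.
The next lemma provides such choices for which the first term remains small.
It states that a rare event can be enlarged to a randomized event that is still rare and is almost independent of $E$.
Let $\rho$ be the maximal correlation of $P$, i.e., the largest value of $\|\rE[h(A)|E]\|_2$
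over functions $h$ with $\rE h(A)=0$ and $\|h\|_2=1$.

\begin{lem}\label{l-hide}
Let $0<\lambda\le\min_aP_A(a)$, $r>2$, and $K:=4r^{1/2}\lambda^{-3/2}$.
Suppose that a set $B\subset\cA^n$, an integer $k\ge0$, and $p\in(0,1/2]$ satisfy
$K^kP_A^n(B)^{1-1/r}\le p/2$.
Then there is a function $b:\cA^n\to[0,1]$ such that $b=1$ on $B$ and, under $P^n$,
\begin{align*}
\rE\bigl|\rE[b(A)|E]-p\bigr|\le\rho^{k+1}.
\end{align*}
\end{lem}

\begin{IEEEproof}
Norms are taken with respect to $P_A^n$.
Let ${\cal P}_k$ be the span of the real functions on $\cA^n$ that depend on at most $k$ letters.
Hypercontractivity \cite[Theorem 10.21]{ODonnell} gives
$\|q\|_s\le(s/\lambda)^{k/2}\|q\|_2$ for $q\in{\cal P}_k$ and $s>2$.
The case $s=4$ and the inequality $\|q\|_2\le\|q\|_1^{1/3}\|q\|_4^{2/3}$ give $\|q\|_2\le(4/\lambda)^k\|q\|_1$.
Thus $\|q\|_r\le K^k\|q\|_1$, and H\"{o}lder's inequality yields
\begin{align*}
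\rE[\one_B|q|]\le P_A^n(B)^{1-1/r}\|q\|_r\le\frac p2\|q\|_1 .
\end{align*}
It follows that $\rE[\one_{B^c}|q|]\ge\|q\|_1/2$, and so $|\rE[\one_Bq]|\le p\,\rE[\one_{B^c}|q|]$.
By the Hahn--Banach theorem, there is a function $h$ on $B^c$ with $|h|\le p$ and
\begin{align*}
\rE[\one_{B^c}hq]=-(1-p)\rE[\one_Bq]\qquad\hbox{for all }q\in{\cal P}_k .
\end{align*}
Define $b:=1$ on $B$ and $b:=p+h$ on $B^c$.
Then $0\le b\le1$, and $b-p$ is orthogonal to ${\cal P}_k$.

The single-letter conditional expectation preserves constants and has norm $\rho$ on their orthogonal complement.
In the product basis of its singular vectors,
$b-p$ involves only products with more than $k$ non-constant factors.
Therefore, $\|\rE[b(A)|E]-p\|_2\le\rho^{k+1}\|b-p\|_2\le\rho^{k+1}$.
\end{IEEEproof}

\section{Source-dependent hash functions: Asymptotic case}\label{s6}
In this section, $\sM:=2^{\lceil nR/\log2\rceil}$, and all hash functions are deterministic.

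\subsection{Sources with linearly dependent rows}
\begin{thm}\label{t-null}
Suppose that $v:\cA\to[-1,1]$ satisfies $\sum_av(a)P(a,e)=0$ for all $e\in\cE$,
and put $y_t(e):=\sum_av(a)Q_t(a|e)$.
For any $R>0$ and $t\in[0,1/2]$,
\begin{align}
e_{\opt}(P|R)\ge-\phi(t)-tR+\min\Bigl\{1,\frac R{\log2}\Bigr\}\frac{t(1-t)}2\sum_eQ_{t,E}(e)y_t(e)^2 .
\label{null}
\end{align}
\end{thm}

\begin{IEEEproof}
Let $n_0:=\min\{n,\log_2\sM\}$.
Write a hash value as $m=(s,m')$ with $s\in\{\pm1\}^{n_0}$ and $m'\in\{1,\ldots,\sM2^{-n_0}\}$, and choose
\begin{align*}
\pi(m|a):=\frac1\sM\prod_{i=1}^{n_0}\bigl(1+s_iv(a_i)\bigr).
\end{align*}
By the assumption on $v$, the first term of (\ref{round}) is zero.
The second term factorizes as $3\sM^te^{n\phi(t)}\zeta^{n_0}$, where
\begin{align*}
\zeta:=\sum_eQ_{t,E}(e)\frac{(1+y_t(e))^{1-t}+(1-y_t(e))^{1-t}}2
\le1-\frac{t(1-t)}2\sum_eQ_{t,E}(e)y_t(e)^2 .
\end{align*}
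The inequality holds because $|y_t(e)|\le1$ and the binomial coefficients $\binom{1-t}{2i}$ are non-positive for $i\ge1$.
Using $-\log\zeta\ge1-\zeta$ and $n_0/n\to\min\{1,R/\log2\}$, we obtain (\ref{null}).
\end{IEEEproof}

Regard $P$ as a matrix whose columns are indexed by $\cE$.
Write $P^{\circ\alpha}$ and $P\circ\log P$ for the matrices with entries $P(a,e)^\alpha$ and $P(a,e)\log P(a,e)$.
The following lemma is proved in Appendix \ref{a2}.

\begin{lem}\label{l-generic}
Let $|\cA|>|\cE|$. For Lebesgue almost every source $P$, the column space of $P$
contains neither the column space of $P\circ\log P$ nor that of $P^{\circ\alpha}$ for any $\alpha\in(1,2]$.
\end{lem}

\begin{cor}\label{c-null}
Let $P$ be a positive source with the property in Lemma \ref{l-generic}.
Then $e_{\opt}(P|R)>e_d(P|R)$ for every $R\in(0,H(A|E|P))$, and
\begin{align*}
\liminf_{\delta\to+0}\frac{e_{\opt}(P|R)-e_d(P|R)}{\delta^3}>0\qquad(R=H(A|E|P)-\delta).
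\end{align*}
\end{cor}

\begin{IEEEproof}
Given $R$, take $t=t(R)>0$.
Choose $v$ with values in $[-1,1]$ that is orthogonal to the columns of $P$ but not to all columns of $P^{\circ\alpha}$.
Then $y_t\not\equiv0$, and (\ref{null}) gives the first claim.

For the second claim, choose $v$ orthogonal to the columns of $P$ but not to all columns of $P\circ\log P$.
Then $\dot y(e):=\sum_av(a)P(a|e)\log P(a|e)$ is not identically zero, which also shows $V>0$.
We have $y_t(e)=t\dot y(e)+O(t^2)$.
By Lemma \ref{l-exp}, at $t=t(R)$ the last term of (\ref{null}) equals
\begin{align*}
\min\Bigl\{1,\frac{H(A|E|P)}{\log2}\Bigr\}\frac{\sum_eP_E(e)\dot y(e)^2}{2V^3}\,\delta^3+O(\delta^4).
\end{align*}
\end{IEEEproof}

\begin{rem}
The corollary also covers some additive noise models.
Let $A$ be uniform on $\mathbb{Z}_4$, and let $E-A$ be independent of $A$ with distribution $(0.4,0.25,0.1,0.25)$.
The function $v(a)=(-1)^a$ is orthogonal to the columns of $P$.
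By strict convexity, it is not orthogonal to those of $P^{\circ\alpha}$ or $P\circ\log P$.
The resulting hash function first outputs parities of the letters, which are perfectly secret,
and obtains the rest of the key by random binning.
\end{rem}

\subsection{Weakly correlated sources}
When the rows of $P$ are linearly independent, Theorem \ref{t-null} gives nothing.
However, the bound of Proposition \ref{p-lhl} is dominated by sequences $a$ whose type is close to $Q_{t,A}$.
If $Q_{t,A}\neq P_A$, these sequences are rare.
We can then gather them in a small fraction of the hash values, and hide this fact by Lemma \ref{l-hide}.

\begin{thm}\label{t-weak}
Let $P^\circ=P_A^\circ\times P_E^\circ$ be a positive source with non-uniform $P_A^\circ$, and let $\eta\in(0,1/5)$.
Every source $P$ in a sufficiently small neighborhood of $P^\circ$ satisfies
$e_{\opt}(P|R)>e_d(P|R)$ for every $R\in(0,H(A|E|P))$, and
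\begin{align}
\liminf_{\delta\to+0}\frac{e_{\opt}(P|R)-e_d(P|R)}{\delta^3}\ge(1-5\eta)\frac{V_1}{2V^3}
\qquad(R=H(A|E|P)-\delta).
\label{weak}
\end{align}
\end{thm}

\begin{IEEEproof}
The source $Q_t$ is smooth in $(P,t)$, and $Q_0=P$.
Hence, $D_t:=D(Q_{t,A}\|P_A)$ can be written as $t^2d(P,t)$ with a continuous function $d$.
At $P=P^\circ$, the distribution $Q_{t,A}$ is proportional to $(P_A^\circ)^\alpha$.
Thus $d(P^\circ,t)>0$ for $t>0$, and $d(P^\circ,0)=V_1(P^\circ)/2>0$.
By compactness, there are a neighborhood of $P^\circ$ and constants $c,C,\lambda>0$ such that,
for all $P$ in this neighborhood and all $t\in[0,1/2]$, we have $V>0$ and
\begin{align}
ct^2\le D_t\le D(Q_t\|P)\le Ct^2,\qquad\Bigl|\log\frac{Q_{t,A}(a)}{P_A(a)}\Bigr|\le Ct,\qquad P_A(a)\ge\lambda .
\label{uniform}
\end{align}
We take $C\ge2\log|\cA|$.

Fix $R\in(0,H(A|E|P))$ and $t:=t(R)>0$.
If $t<1/2$, then $e_d(P|R)=D(Q_t\|P)$. If $t=1/2$, then $e_d(P|R)\le\frac12\log|\cA|$.
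In both cases, $e_d(P|R)\le Ct^2$. Let
\begin{align*}
B:=\{a\in\cA^n\,|\,Q_{t,A}^n(a)\ge e^{n(1-\eta)D_t}P_A^n(a)\}.
\end{align*}
By Markov's inequality, and by Hoeffding's inequality with (\ref{uniform}),
\begin{align*}
P_A^n(B)\le e^{-n(1-\eta)D_t},\qquad Q_{t,A}^n(B^c)\le e^{-nc't^2},\qquad c':=\frac{\eta^2c^2}{2C^2}.
\end{align*}

We apply Lemma \ref{l-hide} with
\begin{align*}
r:=\frac1\eta,\qquad k:=\Bigl\lfloor\frac{n\eta D_t}{\log K}\Bigr\rfloor,\qquad
p:=2^{-\lfloor n\beta/\log2\rfloor},\qquad\beta:=\min\{(1-4\eta)D_t,R\}.
\end{align*}
Its assumptions hold for large $n$, because $p\to0$, $p\ge e^{-n(1-4\eta)D_t}$,
and $K^kP_A^n(B)^{1-\eta}\le e^{-n(1-3\eta)D_t}$.
Let $b$ be the resulting function. The number $p\sM$ is a positive integer, so we can choose
\begin{align*}
\pi(m|a):=\frac{b(a)}{p\sM}\quad(m\le p\sM),\qquad
\pi(m|a):=\frac{1-b(a)}{(1-p)\sM}\quad(m>p\sM).
\end{align*}

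The first term of (\ref{round}) equals $2\rE|\rE[b(A)|E]-p|$, which is at most $2\rho^{k+1}$.
In the second term, since $b\le1$, the hash values $m\le p\sM$ contribute at most $3(p\sM)^te^{n\phi(t)}$.
Since $1-b\le\one_{B^c}$, the other hash values contribute at most
\begin{align*}
3\sM^te^{n\phi(t)}\sum_eQ_{t,E}^n(e)\,Q_t^n(B^c|e)^{1-t}\le3\sM^te^{n\phi(t)}Q_{t,A}^n(B^c)^{1-t}
\end{align*}
by Jensen's inequality. Altogether,
\begin{align*}
e_{\opt}(P|R)\ge\min\Bigl\{\frac{\eta D_t}{\log K}\log\frac1\rho,\ \ e_d(P|R)+t\beta,\ \ e_d(P|R)+\frac{c't^2}2\Bigr\}.
\end{align*}

We have $D_t\ge ct^2$ and $e_d(P|R)+t\beta\le2Ct^2$, while $\rho\to0$ as $P\to P^\circ$.
So, after shrinking the neighborhood independently of $R$, the first entry of the minimum is larger than the second.
This proves $e_{\opt}(P|R)>e_d(P|R)$.

As $\delta\to+0$, Lemma \ref{l-exp} gives $t\beta=(1-4\eta)d(P,0)\delta^3/V^3+o(\delta^3)$,
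which is eventually smaller than $c't^2/2$.
By continuity, $(1-4\eta)d(P,0)\ge(1-5\eta)V_1/2$ when $P$ is close enough to $P^\circ$.
Hence, we obtain (\ref{weak}).
\end{IEEEproof}

\subsection{Comparison of the two classes}
Combining Theorem \ref{t-conv}, Corollary \ref{c-null}, and Theorem \ref{t-weak}
with (\ref{known}) and (\ref{expand}), we obtain the following theorem.

\begin{thm}\label{t-price}
Let $P$ be a positive correlated source that has the property in Lemma \ref{l-generic}
or lies in a neighborhood given by Theorem \ref{t-weak}. With $R=H(A|E|P)-\delta$,
\begin{align*}
0<\liminf_{\delta\to+0}\frac{e_{\opt}(P|R)-e_{\ind}(P|R)}{\delta^3}
\le\limsup_{\delta\to+0}\frac{e_{\opt}(P|R)-e_{\ind}(P|R)}{\delta^3}\le\frac{V_1}{2V^3}.
\end{align*}
In the second case, the limit inferior is at least $(1-5\eta)V_1/(2V^3)$.
\end{thm}

In particular, for these sources and all rates close to the conditional entropy,
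every sequence of hash functions whose exponent is close enough to $e_{\opt}(P|R)$
fails for some other source whose conditional entropy exceeds the key rate.

\section{Conclusion}
We have examined the optimality of the exponent $e_d$ without any assumption on the ensemble.
Among source-independent hash functions, $e_d$ is optimal through the third order in the gap to the conditional entropy
(Theorem \ref{t-conv}).
So, to this order, universal$_2$ and $\varepsilon$-almost dual universal$_2$ hash functions cannot be improved,
and the smoothing of R\'{e}nyi entropy of order 2 describes a limit of the task itself.
Among all hash functions, $e_d$ fails to be optimal at every rate for large classes of sources
(Corollary \ref{c-null} and Theorem \ref{t-weak}).
As the correlation weakens, the optimal third order term approaches that of the min entropy converse.
The two optimal exponents therefore differ (Theorem \ref{t-price}).

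Three questions remain open.
The first is whether $e_{\ind}$ equals $e_d$ exactly above the critical rate.
The second is the value of $e_{\opt}$; for a uniform bit observed through a binary symmetric channel,
we do not know whether it exceeds $e_d$ near the conditional entropy.
The third is whether Theorem \ref{t-conv} extends to quantum side information.

\appendices

\section{Proofs of Lemmas \ref{l-tilt} and \ref{l-exp}}\label{a1}
The definition of $Q_t$ gives $\log\frac{Q_t(a,e)}{P(a,e)}=t\log Q_t(a|e)-\phi(t)$.
Hence, any source $Q$ satisfies
\begin{align*}
D(Q\|P)+tH(A|E|Q)+\phi(t)=D(Q_E\|Q_{t,E})+(1-t)\sum_eQ_E(e)D\bigl(Q(\cdot|e)\,\|\,Q_t(\cdot|e)\bigr).
\end{align*}
The right hand side is non-negative and vanishes at $Q=Q_t$.
This gives the second identity in (\ref{tilt}).
It also shows that $-\phi$ is a minimum of affine functions of $t$, so that $\phi$ is convex.
Using $d\alpha/dt=\alpha^2$, we have
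\begin{align*}
\phi'(t)=\rE_{Q_t}\bigl[\alpha\log P(A,E)-\log S_t(E)\bigr]=-H(A|E|Q_t).
\end{align*}
The derivative of $-\phi(t)-tR$ is therefore $H(A|E|Q_t)-R$, which is $H(A|E|P)-R$ at $t=0$.
The remaining claims of Lemma \ref{l-tilt} follow.

For Lemma \ref{l-exp}, let $\Lambda_e(s):=\log\sum_aP(a|e)^{1+s}$ and $\Lambda(s):=\log\sum_eP_E(e)e^{\Lambda_e(s)}$.
The latter is the cumulant generating function of $\log P(A|E)$, so
\begin{align*}
-sH^{\downarrow}_{1+s}(A|E|P)=\Lambda(s)=-H(A|E|P)s+\frac V2s^2+\frac W6s^3+O(s^4).
\end{align*}
Since $\Lambda_e(0)=0$, we have $(1-t)\Lambda_e(\frac t{1-t})=\Lambda_e(t)+\frac12\Lambda_e''(0)t^3+O(t^4)$.
Also, $\sum_eP_E(e)\Lambda_e''(0)=V_1$. Thus,
\begin{align*}
\phi(t)=\log\sum_eP_E(e)e^{(1-t)\Lambda_e(t/(1-t))}=\Lambda(t)+\frac{V_1}2t^3+O(t^4).
\end{align*}
The functions $-\Lambda(s)-sR$ and $-\phi(t)-tR$ are concave.
Each is maximized at a point of the form $\delta/V+O(\delta^2)$. Substituting these points gives (\ref{expand}).

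\section{Proof of Lemma \ref{l-generic}}\label{a2}
The property is invariant under multiplication of $P$ by a positive constant.
So we may work with the Lebesgue measure on all positive matrices.
The exceptional set is a countable union of compact sets, and hence is measurable.
Let $P_0$ be the square matrix formed by the first $|\cE|$ rows. It is invertible almost everywhere.
Write the next row as $rq$, where $r>0$ and $q$ is a positive probability vector.
By Fubini's theorem, it is enough to show that, for every invertible $P_0$ and almost every $q$,
only countably many $r$ are exceptional.

Suppose that the column space of $P$ contains that of $P^{\circ\alpha}$.
Then $P^{\circ\alpha}=P\Gamma_\alpha$ with $\Gamma_\alpha:=P_0^{-1}P_0^{\circ\alpha}$. In particular,
\begin{align}
r^{\alpha-1}q_i^\alpha=(q\Gamma_\alpha)_i\qquad(i=1,2).
\label{row}
\end{align}
So $\alpha$ is a zero of the real analytic function
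$F_q(\alpha):=q_2^\alpha(q\Gamma_\alpha)_1-q_1^\alpha(q\Gamma_\alpha)_2$.

The value $F_q(2)$ is a homogeneous polynomial in $q$.
If it vanished identically, then $q_1^2$ would divide the linear form $(q\Gamma_2)_1$,
and so the first column of $\Gamma_2$ would be zero.
This contradicts $P_0\Gamma_2=P_0^{\circ2}$.
Hence, for almost every $q$, we have $F_q(2)\neq0$, and $F_q$ has only countably many zeros.
For each zero $\alpha>1$, (\ref{row}) allows at most one $r$.

Finally, suppose that the column space of $P$ contains that of $P\circ\log P$.
With $\Gamma':=P_0^{-1}(P_0\circ\log P_0)$, the same argument gives $q_1\log(rq_1)=(q\Gamma')_1$.
This allows only one $r$.

\end{document}
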